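\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,url}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}
\title{Orthogonal Designs over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An orthogonal design of type $[p,n,k]$ expresses the product of a sum of $k$ squares and a sum of $n$ squares as a sum of $p$ squares. The classical topological restrictions on these parameters are obstructions to the existence of a continuous real design. A few of them have been extended to fields of odd characteristic, one cohomology theory at a time.

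We prove that all of them extend: a design over any field of characteristic different from $2$ gives rise to a continuous real design of the same type. In particular, a $[p,n,n]$-design with $p>n$ over a finite field of odd order yields an immersion of $\RP^{n-1}$ in $\R^{p-1}$. We also construct designs that exist over all these fields. At rate $1/L$, the logarithm of their delay is about $n\,2^{-0.188L}$, against $n/2L$ for the Hurwitz--Radon construction.
\end{abstract}

\begin{IEEEkeywords}
Orthogonal designs, Hurwitz problem, immersions of projective spaces, \'etale homotopy, rate, decoding delay.
\end{IEEEkeywords}

\section{Introduction}

The Hurwitz problem asks for which $p,n,k$ there is an identity
$$
(x_1^2+\cdots+x_k^2)(y_1^2+\cdots+y_n^2)=z_1^2+\cdots+z_p^2
$$
with $z_i$ bilinear in $x$ and $y$. Written as $z=G(x)\,y$, such an identity is an orthogonal design, and in this form it is used in space-time coding \cite{TJC}. For $p=n$ the answer is the theorem of Hurwitz and Radon, and it is the same over every field of characteristic different from $2$. The general case is open; the standard reference is \cite{Sha}.

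Since the work of Hopf and Stiefel, the main source of restrictions has been the topology of real projective spaces. An identity over a finite field has no evident relation to this topology. Whether the topological restrictions nevertheless apply to it is an old question, discussed in \cite[Ch.~14]{Sha}. The main purpose of this paper is to answer it.

On the side of constructions, Morier-Genoud and Ovsienko \cite{MGO} obtained optimal designs from a cubic function on $\Z_2^r$, where $\Z_2=\{0,1\}$. We show that a similar function of higher degree gives designs of lower rate with very small delay.

\subsection{Definitions and known results}

Throughout, $F$ is a field of characteristic different from $2$, and $q(x)=x_1^2+\cdots+x_k^2$.

\begin{defn}
An \textit{orthogonal design} of type $[p,n,k]$ over $F$ is a $p\times n$ matrix $G$ of linear forms in $x_1,\ldots,x_k$, with coefficients in $F$, such that
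$$
G^TG=q(x)\,I_n.
$$
Its \textit{rate} is $k/p$ and its \textit{delay} is $p$.
\end{defn}

\begin{defn}
A \textit{polynomial design} of type $[p,n,k]$ over $F$ is a $p\times n$ matrix $G$ over $F[x_1,\ldots,x_k]$ such that
$$
G(-x)=-G(x),\qquad G^TG\equiv I_n \pmod{q(x)-1}.
$$
\end{defn}

Every orthogonal design is a polynomial design. Let $V_{p,n}$ be the Stiefel manifold of real $p\times n$ matrices with orthonormal columns.

\begin{defn}
A \textit{continuous design} of type $[p,n,k]$ is a continuous map $g:S^{k-1}\to V_{p,n}$ such that $g(-x)=-g(x)$.
\end{defn}

A continuous design is the same as $n$ orthonormal sections of $p\,\xi$, where $\xi$ is the tautological line bundle on $\RP^{k-1}$. Its existence is the generalized vector field problem of topology. The following results are known.

\begin{enumerate}
\item
A real orthogonal design restricts to a continuous one. By a lemma of K.~Y.~Lam and T.~Y.~Lam, an orthogonal design over any field of characteristic $0$ also gives a continuous design, see \cite[Ch.~14]{Sha}. The proof takes the real part of a complex matrix.

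\item
Obstructions to continuous designs have been found with ordinary cohomology (Hopf and Stiefel), with $K$-theory (Atiyah and Yuzvinsky), and with many finer tools, see \cite[Ch.~12]{Sha}, \cite{Jam}, \cite{Dav}.

\item
Dugger and Isaksen proved the Hopf condition over every $F$, using motivic cohomology \cite{DI1}. They obtained a $K$-theoretic condition with algebraic $K$-theory \cite{DI2}, and conditions of Davis with an \'etale version of $BP$-theory \cite{DI3}. Xie obtained the condition coming from real $K$-theory with Hermitian $K$-theory \cite{Xie}.

\item
Shapiro conjectured that the existence of an orthogonal design does not depend on $F$. Zhang and Zhu \cite{ZZ} recently disproved this: the type $[18,12,12]$ exists over $\Q(i)$ and not over $\R$.

\item
The Hurwitz--Radon designs have rate $1$ and delay about $2^{n/2}$. Placing $L$ of them along the diagonal gives rate $1/L$ and delay about $L\,2^{n/2L}$. Hrube\v{s} \cite{Hru} improved on such block constructions over $\C$ and in positive characteristic, where he obtained the type $[O(n^{1.62}),n,n]$. His designs are not real, and their rate is a negative power of $n$.
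\end{enumerate}

\subsection{Main results and plan of the paper}

\begin{thm}\label{Main}
If there is a polynomial design of type $[p,n,k]$ over some field of characteristic different from $2$, then there is a continuous design of type $[p,n,k]$.
\end{thm}

Thus every obstruction to continuous designs, whatever its proof, is valid over every $F$. This contains the conditions of item 3), and it transfers every non-immersion theorem for real projective spaces. By item 4), the continuous design cannot in general be chosen linear.

Our second result is a construction.

\begin{thm}\label{Constr}
Let $L\geq8$ be a power of $2$ and let $n\geq2^{L-2}$. There is a $p\times n$ matrix $G$ with all entries among $\pm x_1,\ldots,\pm x_k$ such that $G^TG=L\,q(x)\,I_n$ and
$$
p=Lk,\qquad \log_2k\leq3n\,2^{-0.188L}+2.
$$
An orthogonal design of the same type exists over every $F$.
\end{thm}

In particular, real designs of rate about $1/\log_2n$ exist with delay $2^{O(n^{0.91})}$.

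These theorems do not solve the Hurwitz problem. Continuous designs exist whenever $p\geq n+k-1$, so Theorem~\ref{Main} concerns the range $p\leq n+k-2$. For large $n=k$, a superlinear lower bound on $p$ has recently been reported, see \cite{NC}. We also do not know whether a real design of fixed rate can have delay $2^{o(n)}$.

Section~\ref{RedSec} gives the proof of Theorem~\ref{Main}, and Section~\ref{AppSec} its consequences. Section~\ref{ConSec} describes the designs of Theorem~\ref{Constr}. The technical statements are proved in the Appendices.

\section{Reduction from an arbitrary field to the reals}\label{RedSec}

The comparison of homotopy types in different characteristics goes back to Artin and Mazur \cite{AM} and Sullivan \cite{Sul}. \'Etale homotopy was first applied to the Hurwitz problem in \cite{DI3}, in order to compute one particular obstruction. Here we transport the map itself to characteristic $0$. It arrives there only after $2$-adic completion, and we then show that the completion can be removed.

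\subsection{Stiefel varieties}

Let $G$ be a polynomial design. Consider the subring of $F$ generated by $\frac12$ and the coefficients of $G$ and of $(G^TG-I_n)/(q-1)$. Its quotient by a maximal ideal is a finite field of some odd characteristic $\ell$. We may therefore assume that $G$ is defined over $K=\overline{\mathbb{F}}_\ell$. Evaluating $G$ at $(1,0,\ldots,0)$ shows that $n\leq p$.

Let $\bV_{p,n}$ be the affine scheme over $\Z[\frac12]$ of $p\times n$ matrices $M$ with $M^TM=I_n$, and put $\bS=\bV_{k,1}$. Their sets of real points are $V_{p,n}$ and $S^{k-1}$. The group $\Z_2$ acts by $M\mapsto-M$, and the design is an equivariant morphism
\begin{equation}\label{Mor}
G:\bS_K\to(\bV_{p,n})_K .
\end{equation}

Let $R$ be the strict henselization of $\Z$ at $\ell$. Its residue field is $K$, and we fix an embedding $R\subset\C$. For $\bX=\bV_{p,n}$, we have equivariant morphisms of topoi
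\begin{equation}\label{Zig}
\bX_K\to\bX_R\leftarrow\bX_\C\leftarrow\bX(\C)\leftarrow\bX(\R).
\end{equation}
The first three terms carry the \'etale topology and the last two the usual one.

\begin{lem}\label{Comp}
If $1\leq n<p$, each arrow in (\ref{Zig}) induces an isomorphism in cohomology with coefficients in $\Z_2$.
\end{lem}

The proof is given in Section~\ref{CompSec}.

\subsection{From cochains to spaces}

For a scheme or a manifold $X$, consider the $E_\infty$-algebra
$$
C(X)=R\Gamma(X,\Z_2)\otimes\overline{\mathbb{F}}_2
$$
and the derived mapping space of $E_\infty$-algebras over $\overline{\mathbb{F}}_2$
$$
\boxed{\;T(X)=\mathrm{Map}\big(C(X),\overline{\mathbb{F}}_2\big).\;}
$$
The assignment $X\mapsto T(X)$ is a covariant functor from topoi to the $\infty$-category of spaces. In particular, it respects group actions. We use two of its properties.

\begin{itemize}
\item[(a)]
A morphism inducing an isomorphism in $\Z_2$-cohomology is sent to a weak equivalence. This follows from the definition.

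\item[(b)]
For a compact manifold $X$, restriction of cochains to points gives a natural map $X\to T(X)$. If $X$ is connected and nilpotent, this map is the $2$-adic completion. This is Mandell's theorem \cite{Man}.
\end{itemize}

Let $\Lambda$ be the ring of $2$-adic integers. If $X$ is as in (b) and $\pi_1X$ is abelian, then the completion induces the natural maps
\begin{equation}\label{Pi}
\pi_iX\to\pi_iT(X)=\pi_iX\otimes\Lambda,\qquad i\geq1,
\end{equation}
see \cite[Ch.~VI]{BK}.

\subsection{The general procedure}\label{GenSec}

Assume that $k\geq2$, $p\geq3$ and $1\leq n<p$. Put $V=V_{p,n}$ and $P=\RP^{k-1}$. If $n\leq p-2$, then $V$ is simply connected. If $n=p-1$, then $V\cong SO(p)$ is a connected Lie group with $\pi_1V=\Z_2$. In both cases (\ref{Pi}) applies to $V$.

\medskip
STEP 1:
Apply $T$ to (\ref{Mor}) and (\ref{Zig}). By Lemma~\ref{Comp} and properties (a) and (b), we obtain a map of spaces with $\Z_2$-action
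$$
\begin{array}{rcl}
S^{k-1}&\to&T(S^{k-1})\;\simeq\;T(\bS_K)\\[4pt]
&\stackrel{G}{\to}&T\big((\bV_{p,n})_K\big)\;\simeq\;T(V).
\end{array}
$$
The action on $S^{k-1}$ is free. Taking homotopy quotients, we get a lift of the classifying map $P\to B\Z_2$ to $T(V)_{h\Z_2}$.

Now pull back to $P$ the map $V_{h\Z_2}\to T(V)_{h\Z_2}$ of fibrations over $B\Z_2$. The result is a map of fibrations over $P$
\begin{equation}\label{EE}
E=S^{k-1}\times_{\Z_2}V\;\longrightarrow\;\widehat E,
\end{equation}
which is the $2$-adic completion on each fibre. The lift constructed above is a section of $\widehat E$.

\medskip
STEP 2:
We remove the completion.

\begin{lem}\label{Desc}
If the fibration $\widehat E$ in (\ref{EE}) has a section, then so does $E$.
\end{lem}

The proof, given in Section~\ref{DescSec}, uses the double covering of $P$ by a sphere. A section of $E$ is an odd map $S^{k-1}\to V$, that is, a continuous design.

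\subsection{The remaining cases}

\noindent
\textbf{Case} $k=1$.
Since $n\leq p$, we can choose $M\in V_{p,n}$ and set $g(\pm1)=\pm M$.

\medskip\noindent
\textbf{Case} $k\geq2$, $p=2$, $n=1$.
Let $G_1,G_2$ be the entries of $G$. Then $G_1+\sqrt{-1}\,G_2$ is an odd invertible function on $\bS_K$. For $k\geq3$, the variety $\bS_K$ is the complement of an irreducible hyperplane section in a smooth projective quadric. Its invertible functions are then constant, and none of them is odd. Hence $k=2$, and we take for $g$ the identity of $S^1$.

\medskip\noindent
\textbf{Case} $k\geq2$, $p=n$.
The variety $\bS_K$ is connected, and $(\det G)^2=1$ on it. So $\det G$ is a non-zero constant. Since $\det G(-x)=(-1)^p\det G(x)$, the integer $p$ is even.

Delete the last column of $G$. By the cases already treated, there is a continuous design of type $[p,p-1,k]$. Append to it the vector product of its $p-1$ columns. This vector is odd in $x$, because $p-1$ is odd.

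\medskip
Theorem~\ref{Main} is proved.

\section{Consequences}\label{AppSec}

\subsection{Immersions of projective spaces}

\begin{cor}\label{Imm}
If there is a polynomial design of type $[p,n,n]$ over $F$ with $p>n$, then $\RP^{n-1}$ immerses in $\R^{p-1}$.
\end{cor}

\begin{IEEEproof}
By Theorem~\ref{Main}, the bundle $p\,\xi$ on $\RP^{n-1}$ is the sum of a trivial bundle of rank $n$ and a bundle $\nu$ of rank $p-n$. Tensoring with $\xi$, we see that $n\xi\oplus(\nu\otimes\xi)$ is trivial. The tangent bundle is stably isomorphic to $n\xi$. So the stable normal bundle is represented by a bundle of rank $p-n\geq1$, and Hirsch's theorem \cite{Hir} gives the immersion.
\end{IEEEproof}

As an example, let $\rho$ be the Hurwitz--Radon function. James \cite{Jam} proved that, for $n=2^m\geq16$, the space $\RP^{n-1}$ does not immerse in $\R^{2n-2-\rho(n)}$. Adding a zero row to the design if $p=n$, we obtain the following bound.

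\begin{cor}
If $n=2^m\geq16$, every design of type $[p,n,n]$ over $F$ satisfies $p\geq2n-\rho(n)$.
\end{cor}

Thus the types $[22,16,16]$ and $[53,32,32]$ do not occur over any $F$, even for polynomial designs of arbitrary degree.

\subsection{Complex designs}

A complex orthogonal design has an analogue over any quadratic extension of $F$: a matrix $H$ with $H^*H=(\sum z_iz_i^*)I_n$. Over the algebraic closure, the form $\sum z_iz_i^*$ becomes a sum of squares. The matrix $H$ and its conjugate then form a pair as in the following statement.

\begin{prop}
Let $n<p$, and let $H,H'$ be $p\times n$ matrices of odd polynomials over $F$ with $H'^{\,T}H\equiv I_n$ modulo $q(x)-1$. Then there is an odd continuous map from $S^{k-1}$ to the manifold $U(p)/U(p-n)$ of unitary $n$-frames in $\C^p$.
\end{prop}

\begin{IEEEproof}
The case $k=1$ is clear. Otherwise, replace $\bV_{p,n}$ by the scheme of pairs $(M,M')$ with $M'^{\,T}M=I_n$. Replace its set of real points by the set of pairs $(M,\overline M)$ with $M$ a unitary frame. Lemma~\ref{Comp} remains true, see the end of Section~\ref{CompSec}. The manifold $U(p)/U(p-n)$ is simply connected, so Section~\ref{GenSec} applies without change.
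\end{IEEEproof}

\section{Construction of designs of rate $1/L$}\label{ConSec}

Hrube\v{s} \cite{Hru} had the idea of attaching orthogonal vectors to those Clifford elements that fail to anticommute. We use vectors with real entries $\pm1$. We then choose the Clifford elements by the polynomial method of Frankl and Wilson \cite{FW}. A similar contrast between real orthogonality and rank modulo a prime appears in \cite{BBG}.

\subsection{General construction}

Let $\mathcal V$ be a set with $n$ elements. To each $v\in\mathcal V$ attach two vectors $a_v,b_v\in\Z_2^r$ and a non-zero vector $h_v\in\R^L$. Take variables $x_w$, $w\in\Z_2^r$. Define a matrix with columns indexed by $\mathcal V$, and rows indexed by the pairs $(w,j)$ with $1\leq j\leq L$:
\begin{equation}\label{Bin}
\boxed{\;G^{(w,j),v}=h_{v,j}\,(-1)^{b_v\cdot w}\,x_{w+a_v}.\;}
\end{equation}
Here $k=2^r$ and $p=Lk$. The scalar product of the columns $v$ and $v'$ is
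\begin{equation}\label{Scal}
\langle h_v,h_{v'}\rangle\sum_{w}(-1)^{(b_v+b_{v'})\cdot w}\,x_{w+a_v}x_{w+a_{v'}}.
\end{equation}
The substitution $w\mapsto w+a_v+a_{v'}$ fixes each monomial and multiplies its coefficient by $(-1)^{\beta(v,v')}$, where
\begin{equation}\label{Beta}
\beta(v,v')=(a_v+a_{v'})\cdot(b_v+b_{v'})\in\Z_2.
\end{equation}
So the sum in (\ref{Scal}) vanishes exactly when $\beta(v,v')=1$. The columns are therefore pairwise orthogonal if and only if, for all $v\neq v'$,
\begin{equation}\label{Adm}
\beta(v,v')=1\quad\text{or}\quad\langle h_v,h_{v'}\rangle=0.
\end{equation}

\subsection{Designs with no zero entries}

We now prove Theorem~\ref{Constr}. Write $|u|$ for the Hamming weight of $u\in\Z_2^L$. Let $U$ be the set of $u$ of even weight with $u_L=0$; it has $2^{L-2}$ elements. For $u,u'\in U$, put
$$
\mu(u,u')=
\begin{cases}
1,&\text{if }|u+u'|\equiv0\pmod{L/2},\\
0,&\text{otherwise}.
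\end{cases}
$$
For $L=8$, the function $1+\mu$ is the cubic form of \cite{MGO} evaluated at $u+u'$.

\begin{lem}\label{Rank}
The matrix $\mu$ has rank at most $D=2^{0.812(L-1)}$ over $\Z_2$.
\end{lem}

The proof is given in Section~\ref{RankSec}.

\medskip
STEP 1:
Let $N=\lceil n/2^{L-2}\rceil$, so that $N\leq n\,2^{3-L}$. Choose for $\mathcal V$ any $n$ elements of the disjoint union of $N$ copies of $U$. Extend $\mu$ by zero to pairs from different copies. The matrix $1+\mu$ on $\mathcal V$ is symmetric with zero diagonal, and its rank $2m$ is at most $ND+1$. A symplectic basis of the corresponding form, modulo its radical, gives vectors $a^0_v,b^0_v\in\Z_2^m$ with
$$
1+\mu(v,v')=a^0_v\cdot b^0_{v'}+a^0_{v'}\cdot b^0_v .
$$
Put $c_v=a^0_v\cdot b^0_v$, $a_v=(a^0_v,c_v)$ and $b_v=(b^0_v,c_v)$. Then (\ref{Beta}) gives $\beta=1+\mu$, and
$$
r=m+1\leq\tfrac12(ND+3)\leq3n\,2^{-0.188L}+2.
$$

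STEP 2:
Put $h_{v,j}=(-1)^{v_j}$. Suppose that $v\neq v'$ and $\beta(v,v')=0$. Then $v$ and $v'$ lie in the same copy of $U$, and $L/2$ divides $|v+v'|$. Since $0<|v+v'|<L$, we have $|v+v'|=L/2$, that is, $\langle h_v,h_{v'}\rangle=0$. Hence (\ref{Adm}) holds, and $G^TG=L\,q(x)\,I_n$.

It remains to remove the factor $L$ over $F$. If $L$ is a square, divide $G$ by $\sqrt L$. Otherwise, group the variables in pairs, replace each pair $(x,x')$ by $(x+x',x-x')$, and divide by the integer $\sqrt{2L}$. Theorem~\ref{Constr} is proved.

\begin{cor}
For every $n\geq64$, there is a real design with $n$ columns, rate at least $1/(\log_2n+2)$ and delay $2^{O(n^{0.91})}$. There is a complex design with half this rate and twice this delay.
\end{cor}

\begin{IEEEproof}
Take the largest power of two $L\leq\log_2n+2$. Then $2^L>\sqrt n$, so that $\log_2k\leq3n^{0.906}+2$. For the complex design, stack $G(z)$ over $G(z^*)$ and normalize, as in \cite{TJC}.
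\end{IEEEproof}

Within the class (\ref{Bin}), the gain cannot be more than exponential in $L$.

\begin{prop}\label{Opt}
If a matrix of the form (\ref{Bin}) has pairwise orthogonal columns, then $n\leq4^L(2\log_2k+3)$.
\end{prop}

\section{Appendices}

\subsection{Proof of Lemma~\ref{Comp}.}\label{CompSec}

The last arrow of (\ref{Zig}) is the inclusion
$$
O(p)/O(p-n)\subset O(p,\C)/O(p-n,\C).
$$
By polar decomposition, $O(m)\subset O(m,\C)$ is a homotopy equivalence for every $m$. So this arrow is a homotopy equivalence. The third arrow induces an isomorphism by Artin's comparison theorem \cite[III.3]{Mil}.

We treat the first two arrows for $\bV_{p,j}$, by induction on $j\leq n$. For $j=0$, the three schemes are the spectra of $K$, $R$ and $\C$. These rings are strictly henselian, so each spectrum has the cohomology of a point.

Let $0\leq j<n$, put $B=(\bV_{p,j})_R$, and let
$$
\pi:(\bV_{p,j+1})_R\to B
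$$
forget the last column. The orthogonal complement of the first $j$ columns is a vector bundle $W$ on $B$ of rank $p-j\geq2$. It carries a non-degenerate quadratic form $Q$, and $\pi$ is the bundle of affine quadrics $Q(w)=1$.

Let $Y\subset\mathbb P(W\oplus\mathcal O)$ be defined by $Q(w)=t^2$, and let $Z\subset Y$ be the divisor $t=0$. Both are smooth and proper over $B$, and the source of $\pi$ is $Y\setminus Z$. Relative purity \cite[VI.5]{Mil} gives a long exact sequence
$$
\cdots\to R^{b-2}\pi_{Z*}\Z_2\to R^b\pi_{Y*}\Z_2\to R^b\pi_*\Z_2\to\cdots,
$$
compatible with base change. By the smooth and proper base change theorems \cite[VI.2, VI.4]{Mil}, the direct images for $Y$ and $Z$ are locally constant with finite stalks and commute with base change. The same is therefore true of $R^b\pi_*\Z_2$.

The scheme $B$ is smooth over $R$, so each of its connected components has a complex point. The fibre of $\pi$ at such a point has the cohomology of $S^{p-j-1}$. Hence $R^b\pi_*\Z_2$ has rank one for $b=0$ and $b=p-j-1$, and vanishes otherwise. A locally constant sheaf with stalk $\Z_2$ is constant, because $\Z_2$ has no non-trivial automorphism.

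Thus the $E_2$-term of the Leray spectral sequence of $\pi$ consists of two copies of $H^*(B,\Z_2)$, and likewise after base change to $K$ or to $\C$. By the induction hypothesis, both restriction maps are isomorphisms on $E_2$. They are therefore isomorphisms on the abutments, which proves the lemma.

For the scheme of pairs $(M,M')$, the next pair of columns $(w,w')$ lies in $W=\ker M'^{\,T}\oplus\ker M^T$ and satisfies $w'^{\,T}w=1$. The form $w'^{\,T}w$ is non-degenerate of rank $2(p-j)$, so the same induction applies. For the last arrow, use the homotopy equivalence $U(m)\subset GL(m,\C)$.

\subsection{Proof of Lemma~\ref{Desc}.}\label{DescSec}

We use obstruction theory for sections, with local coefficients \cite[Ch.~VI]{Whi}. Put $d=k-1$. If $d=1$, then $E$ has a section because $V$ is connected. Assume that $d\geq2$.

Give $P$ its standard cell structure, with skeleta $P^i=\RP^i$, and let $\varpi:S^d\to P$ be the double covering. For every local system on $P$, the map $\varpi^*$ in cohomology followed by the transfer is multiplication by $2$.

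\medskip
STEP 1: \textit{the fibre of the completion.}
Let $\Phi$ be the homotopy fibre of $V\to T(V)$. The groups $\pi_iV$ are finitely generated. By (\ref{Pi}), the kernel of $\pi_iV\to\pi_iT(V)$ is the subgroup $A_i$ of elements of finite odd order. The cokernel is $(\Lambda/\Z)^{r_i}$, where $r_i$ is the rank of $\pi_iV$.

The group $\pi_1V$ is $0$ or $\Z_2$, so $A_1=0$ and $r_1=0$. Hence $\Phi$ is connected and $\pi_1\Phi\to\pi_1V$ is trivial. The action of $\pi_1\Phi$ on the homotopy groups of $\Phi$ factors through $\pi_1V$, so $\Phi$ is a simple space. We have exact sequences
$$
0\to(\Lambda/\Z)^{r_{i+1}}\to\pi_i\Phi\to A_i\to0,\qquad i\geq1.
$$
Multiplication by $2$ is bijective on $\Lambda/\Z$ and on $A_i$. It is therefore bijective on $\pi_i\Phi$.

\medskip
STEP 2: \textit{lifting below the top cell.}
Let $\hat\sigma$ be a section of $\widehat E$. Replace $E\to\widehat E$ by a fibration and pull it back along $\hat\sigma$. This gives a fibration over $P$ with fibre $\Phi$, whose sections are the lifts of $\hat\sigma$ to $E$ up to fibrewise homotopy.

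The obstructions to such a section lie in the groups $H^{i+1}(P,\pi_i\Phi)$, $i\geq1$. By Step~1 and the transfer, these groups inject into $H^{i+1}(S^d,\pi_i\Phi)$, which is zero for $i+1<d$. We obtain a section $\sigma$ of $E$ over $P^{d-1}$ whose image in $\widehat E$ is fibrewise homotopic to the restriction of $\hat\sigma$.

\medskip
STEP 3: \textit{the top cell.}
There is a single $d$-cell. The obstruction cochain for extending $\sigma$ is therefore an element $o\in\pi_{d-1}V$. The image of $\sigma$ in $\widehat E$ extends over $P$, so $o$ maps to zero in $\pi_{d-1}T(V)$. Hence $o\in A_{d-1}$, and its class
$$
[o]\in H^d(P,\pi_{d-1}V)
$$
has odd order.

On the other hand, $\varpi^*E=S^d\times V$ is trivial, and $\sigma$ pulls back to a map $\gamma:S^{d-1}\to V$ defined on the equator. Orient the two hemispheres by an orientation of $S^d$. The obstruction cochain takes the values $[\gamma]$ and $-[\gamma]$ on them. Their sum is zero, so $\varpi^*[o]=0$. By the transfer, $2[o]=0$.

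We conclude that $[o]=0$. After a modification on the $(d-1)$-cell, $\sigma$ extends to a section of $E$ over $P$. Lemma~\ref{Desc} follows.

\subsection{Proof of Lemma~\ref{Rank}.}\label{RankSec}

Put $s=L/4$, which is a power of $2$. By Lucas's theorem, $\binom{i+s-1}{s-1}$ is odd if and only if $s$ divides $i$. So $\mu$ is the reduction modulo $2$ of the integer matrix
$$
\binom{\frac12|u+u'|+s-1}{s-1},\qquad u,u'\in U.
$$
For fixed $u'$, the weight $|u+u'|$ is an affine function of $(u_1,\ldots,u_{L-1})\in\{0,1\}^{L-1}\subset\Q^{L-1}$. Every column of the integer matrix is therefore given by a multilinear polynomial of degree at most $s-1\leq(L-1)/4$. Its rank over $\Q$ is at most
$$
\sum_{i\leq(L-1)/4}\binom{L-1}{i}\leq2^{\eta(L-1)},
$$
where $\eta=2-\frac34\log_23<0.812$ is the binary entropy of $\frac14$. Reduction modulo $2$ does not increase the rank.

\subsection{Proof of Proposition~\ref{Opt}.}

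Choose a maximal set of unit vectors in $\R^L$ at mutual distances greater than $0.7$. By comparison of volumes, it has at most $(1.35/0.35)^L<4^L$ elements. Assign each $v\in\mathcal V$ to an element within distance $0.7$ of $h_v/\|h_v\|$.

Two vectors $h_v,h_{v'}$ in the same class have a positive scalar product, because $1.4<\sqrt2$. By (\ref{Adm}), the restriction of $\beta$ to a class of size $t$ has zeros on the diagonal and ones elsewhere. Its rank is then at least $t-1$. Expanding (\ref{Beta}) shows that $\beta$ has rank at most $2r+2$. Hence $t\leq2r+3$, and the proposition follows.

\end{document}
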